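\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thr}{Theorem}
\renewcommand{\thethr}{\Alph{thr}}
\newtheorem{cor}[thr]{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{notation}[lemma]{Notation}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\dd}{\mathrm d}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\HH}{\mathcal H}
\newcommand{\JJ}{\mathcal J}
\newcommand{\cS}{\mathcal S}
\newcommand{\cA}{\mathcal A}
\newcommand{\BB}{\mathcal B}
\newcommand{\XX}{\mathfrak X}
\newcommand{\Lie}{\mathcal L}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dive}{div}

\begin{document}

\title[Analytic normal forms of quasi-homogeneous foliations]{Analytic normal forms of topologically quasi-homogeneous foliations on $(\C^2,0)$}
\author{Claude}
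\date{Autonomous unpublished manuscript}
\keywords{analytic normal form, quasi-homogeneous foliation, holonomy, Brjuno condition}

\begin{abstract}
Truong constructed unique formal normal forms for generic topologically quasi-homogeneous foliations with two axis branches. We determine exactly when they can be reached by a convergent transformation: either the weighted residue of the axis $\{x=0\}$ lies outside $[0,1]$, or the holonomy of this axis is linearizable. We also dispense with the axes and with his generic condition. Every topologically quasi-homogeneous foliation whose residues are not all positive real numbers has a unique analytic normal form, made of an initial, a hamiltonian and a radial term.
\end{abstract}

\maketitle

\section*{Introduction and Preliminaries}

Let $k,\ell$ be coprime positive integers. Give $x,\dd x$ the degree $k$, give $y,\dd y$ the degree $\ell$, and give $\partial_x,\partial_y$ the degrees $-k,-\ell$. Degrees and orders refer to these weights, except that $\deg_y$ is the usual degree in $y$. We denote by $P_m$ and $\XX_m$ the spaces of quasi-homogeneous polynomials and vector fields of degree $m$, and we put
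$$R=kx\partial_x+\ell y\partial_y,\qquad \omega_R=\ell y\,\dd x-kx\,\dd y.$$
Given a quasi-homogeneous $1$-form $\omega_d$ of degree $d$, let $\QQ(\omega_d)$ be the set of holomorphic germs $\omega=\omega_d+\omega_{d+1}+\cdots$. Two forms $\omega,\omega'$ are \emph{strictly orbitally equivalent} if $u\,\phi^*\omega=\omega'$, where $u(0)=1$ and $\phi=(x+\alpha,y+\beta)$ with $\ord\alpha>k$, $\ord\beta>\ell$. The equivalence is formal or analytic according to the nature of $(\phi,u)$.

Let $q=\omega_d(R)$ and suppose $q\neq0$. If $f$ is a simple irreducible factor of $q$, the form $\omega_d/q$ has a constant \emph{residue} $\mu_f$ along $\{f=0\}$. We call $\nu_f=\mu_f\deg f$ the \emph{weighted residue}. We say that $\omega_d$ is \emph{admissible} if $q\ne0$, if $\omega_d$ has no zero outside the origin, and if no $\mu_f$ belongs to $\{-1,-\frac12,-\frac13,\ldots\}$.

The main examples are the \emph{topologically quasi-homogeneous} foliations of \cite{Tru}: the non-dicritical germs without saddle-node in their reduction whose separatrix set has the topological type of a quasi-homogeneous curve. All of them have an admissible initial part in suitable coordinates (Lemma \ref{lem:top}).

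Our normal forms depend on two choices. The first is a complement $\HH_m$ in $P_{d+m}$, for each $m\geq1$, of
$$\JJ_m=\eta_m(\XX_m),\qquad\text{where }\eta_m=\dd q+m\,\omega_d .$$
The space $\HH=\bigoplus\HH_m$ has finite dimension. When $q$ is reduced, Lemma \ref{lem:basis} gives an explicit choice that depends on $q$ alone.

The second is a simple factor $f$ of $q$ such that $\nu_f\notin\Q\cap[0,1]$. After exchanging or rescaling the coordinates, $f=x$ or $f=y^k-x^\ell$. The \emph{standard monomials} are the $y^b$ in the first case, and the $x^ay^b$ with $b<k$ in the second. Their degrees are distinct and form a semigroup $\Gamma$. We write $z_j$ for the standard monomial of degree $j$. We will see that $D=d-k-\ell$ lies in $\Gamma$, so that $\cA=\Gamma\setminus(D+\Gamma)$ is finite. A \emph{normal form} is a form
\begin{equation}\label{eq:nf}
\omega_{h,s}=\omega_d+\dd h+s\,\omega_R,\qquad h\in\HH,\quad s=\sum_{j\in\cA}s_j(f)\,z_j,\quad \ord s>D,
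\end{equation}
where the $s_j$ are power series in one variable.

\begin{thr}\label{thA}
Let $\omega_d$ be admissible and let $\nu_f\notin\Q\cap[0,1]$.
\begin{itemize}
\item[(i)] Each $\omega\in\QQ(\omega_d)$ is strictly formally orbitally equivalent to exactly one form \eqref{eq:nf}.
\item[(ii)] If $\nu_f\notin[0,1]$, then the series $s_j$ converge and the equivalence can be chosen analytic.
\end{itemize}
\end{thr}

The remaining values of $\nu_f$ produce small divisors. When $f=x$ we can say exactly what happens. In this case each $\omega\in\QQ(\omega_d)$ has a unique separatrix $S=\{x=\chi(y)\}$ with $\ord\chi>k$. We assume that
\begin{equation}\label{eq:H}
x\mid h\quad\text{and}\quad\deg_yh<\deg_yq\qquad\text{for all }h\in\HH .
\end{equation}
This holds for the space of Lemma \ref{lem:basis} and for the one used in \cite{Tru}.

\begin{thr}\label{thB}
Let $\omega_d$ be admissible, let $f=x$ and $\nu=\nu_x\in(0,1)\setminus\Q$, and assume \eqref{eq:H}.
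\begin{itemize}
\item[(i)] A form $\omega\in\QQ(\omega_d)$ is strictly analytically orbitally equivalent to its normal form if and only if the holonomy of $S$ is analytically linearizable.
\item[(ii)] This is the case for all $\omega\in\QQ(\omega_d)$ if and only if $\lambda=\frac{k(1-\nu)}{\ell\nu}$ is a Brjuno number.
\item[(iii)] Suppose that another simple factor of $q$ has its weighted residue outside $[0,1]$. Then $s$ itself diverges whenever the holonomy of $S$ is not linearizable.
\end{itemize}
\end{thr}

\begin{cor}\label{corC}
Consider any topologically quasi-homogeneous foliation.
\begin{itemize}
\item[(i)] If its residues are not all positive rational numbers, it has a unique formal normal form \eqref{eq:nf} for a suitable $f$. If they are not all positive real numbers, it has a unique analytic one for a suitable $f$.
\item[(ii)] Under the hypotheses of the main theorem of \cite{Tru}, the normal form of that theorem is reached by a strict analytic equivalence if and only if $\nu_x\notin[0,1]$ or the holonomy of $\{x=0\}$ is analytically linearizable.
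\end{itemize}
\end{cor}

Formal normal forms with these three terms were found by Ortiz-Bobadilla, Rosales-Gonz\'alez and Voronin \cite{ORV1} for generic homogeneous initial parts. Truong \cite{Tru} extended them to all weights, assuming that both axes are separatrices, that all residues are irrational and that certain determinants do not vanish. Convergence was proved in \cite{ORV2} for generic germs of multiplicity two, where there is no hamiltonian term. In higher multiplicity, \cite{ORV2} and Loray's preparation theorem \cite{Lor} give analytic forms that are polynomial in $y$, but not unique ones. For nilpotent singularities, convergence and divergence are studied by Str\'o\.zyna and \.Zo\l\k{a}dek \cite{SZ}. We know of no earlier convergence result for these normal forms when the hamiltonian term is present.

We follow \cite{ORV1,Tru} in treating the hamiltonian part first and the radial part second. Radial terms built on series in the equation of an invariant curve occur in Paul's work \cite{Pau}, and bases made of products of branches in that of Genzmer and Paul \cite{GP}. The key to Theorem \ref{thA} is that, in a norm concentrated near $\{f=0\}$, the linearized equation can be solved with the gain of one derivative. That such a gain yields convergence is the ``big denominators'' principle of Stolovitch \cite{Sto}. In Theorem \ref{thB}, the idea of looking at $y=\infty$ comes from \cite{Lor}, and the use of a polynomial family to prove divergence is due to Ilyashenko and P\'erez-Marco \cite{Ily,PM}.

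\section{Residues of the initial part}

Let $q=fQ$, where $f$ is a simple irreducible factor. On $\{f=0\}\setminus\{0\}$, both $\omega_d$ and the non-vanishing form $Q\,\dd f$ annihilate $R$. They have the same degree, so their ratio is a constant, which is the residue $\mu_f$. Thus there is a polynomial form $\omega'$ such that
\begin{equation}\label{eq:res}
\omega_d=\mu_fQ\,\dd f+f\omega',\qquad \omega'(R)=(1-\nu_f)Q .
\end{equation}

\begin{lemma}\label{lem:eta}
If $\omega_d$ is admissible and $m\geq1$, then $\eta_m$ has no zero outside the origin.
\end{lemma}
\begin{proof}
Since $\eta_m(R)=(d+m)q$, the zeros lie on $\{q=0\}$. Along a multiple factor, $\eta_m=m\omega_d$. Along a simple factor $f$, $\eta_m=(1+m\mu_f)Q\,\dd f$.
\end{proof}

\begin{lemma}\label{lem:top}
A topologically quasi-homogeneous foliation is defined in suitable coordinates by a form $\omega\in\QQ(\omega_d)$ such that $q$ is reduced and no residue lies in $\Q_{\leq0}$. In particular $\omega_d$ is admissible.
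\end{lemma}
\begin{proof}
By \cite[Lemmas 1, 3 and 7]{Tru}, there are coordinates in which the desingularization map is monomial in each chart,
\begin{equation}\label{eq:q}
q=c_0x^{\varepsilon_0}y^{\varepsilon_\infty}f_1\cdots f_n,\qquad f_i=y^k-c_ix^\ell,
\end{equation}
is reduced, and the axes dividing $q$ are invariant. Moreover $-\mu_{f_i}$ is a Camacho--Sad index at a reduced non-degenerate singular point, so $\mu_{f_i}\notin\Q_{\leq0}$.

Suppose $x\mid q$, let $N=\deg_yq$, and define $\mu'$ by $k\mu_x+\ell\mu'=1$. The pull-back of $\omega/(c_0xy^N)$ is logarithmic at the corners of the chain of curves joining the principal component to $\{x=0\}$. At these corners, its residue on a curve along which $x,y$ vanish to orders $a,b$ is $a\mu_x+b\mu'$. These numbers start with $1$ and end with $\mu_x$. The corners are reduced and non-degenerate, so consecutive residues are non-zero and their ratio is not in $\Q_{<0}$. If $\mu_x$ is rational, they are all rational, hence all positive. The other axis is treated in the same way.
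\end{proof}

\section{The linearized equation}

From now on $\omega_d$ is admissible, $f$ is chosen as in the introduction, and $\mu=\mu_f$, $\nu=\nu_f$. Let $\Omega=\dd x\wedge\dd y$, and let $V\in\XX_D$ be defined by $i_V\Omega=\omega_d$. For a function $g$ and a $1$-form $\theta$ we have
\begin{equation}\label{eq:wedge}
\dd g\wedge\omega_d=V(g)\,\Omega,\qquad\theta\wedge\omega_R=-\theta(R)\,\Omega,\qquad i_R\Omega=-\omega_R .
\end{equation}
If $X=\alpha\partial_x+\beta\partial_y$, we write $\mathrm{id}+X$ for $(x+\alpha,y+\beta)$. A pair $(\phi,u)$ has \emph{level} $m$ and \emph{leading term} $(X,\delta)\in\XX_m\times P_m$, possibly zero, if $\phi=\mathrm{id}+X$ and $u=1+\delta$ up to terms of higher degree. Then, for every formal $\omega$ with initial part $\omega_d$,
\begin{equation}\label{eq:level}
u\,\phi^*\omega=\omega+L(X,\delta)+(\text{terms of degree}>d+m),
\end{equation}
where $L(X,\delta)=\Lie_X\omega_d+\delta\omega_d$.

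\begin{lemma}\label{lem:id}
For $X\in\XX_m$, $\delta,T\in P_m$ and $Z\in P_{m-D}$,
\begin{align}
L(X,\delta)(R)&=\eta_m(X)+\delta q,\label{eq:L1}\\
L\big(TR,-(d+m)T\big)&=V(T)\,\omega_R,\label{eq:L2}\\
\Lie_{ZV}\omega_d&=Z(\dive V)\,\omega_d.\label{eq:L3}
\end{align}
\end{lemma}
\begin{proof}
The first identity follows from $[R,X]=mX$. The left side of \eqref{eq:L2} equals $q\,\dd T-mT\omega_d=-i_R(\dd T\wedge\omega_d)$, and we apply \eqref{eq:wedge}. The last one is Cartan's formula, since $\omega_d(V)=0$ and $\dd\omega_d=(\dive V)\Omega$.
\end{proof}

\begin{notation}\label{not:norm}
Put $w=y$, $p=(0,1)$ if $f=x$, and $w=x$, $p=(1,1)$ if $f=y^k-x^\ell$. The products $f^rz_j$, with $r\geq0$ and $j\in\Gamma$, form a basis of $\C[x,y]$. A polynomial $g\in P_j$ is congruent to $g(p)z_j$ modulo $f$ if $j\in\Gamma$, and to $0$ otherwise. For $0<\epsilon\leq1$ and any formal series, set
$$\Big\|\sum g_{rj}f^rz_j\Big\|=\sum|g_{rj}|\,\epsilon^r .$$
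The norm of a form or of a vector field is the sum of the norms of its coefficients. If $Y=\sum_{m\geq1}Y_m$ is a series or a vector field, decomposed by degrees, we set $\|Y\|'=\sum m\|Y_m\|$. The letter $C$ denotes constants that may depend on $\epsilon$ but not on $m$.
\end{notation}

A series of finite norm converges near the origin. The product $z_iz_j$ is either $z_{i+j}$ or $z_{i+j}+fz_{i+j-k\ell}$. The monomial $wz_j$ is standard, and each partial derivative of $z_j$ is a standard monomial times an integer between $0$ and $j$. Hence
\begin{equation}\label{eq:norm}
\begin{gathered}
\|gg'\|\leq2\|g\|\|g'\|,\qquad\|fg\|=\epsilon\|g\|,\qquad\|wg\|=\|g\|,\\
\|\dd g\|\leq Cm\|g\|\quad\text{for }g\in P_m .
\end{gathered}
\end{equation}

\section{Normalization of the hamiltonian part}

\begin{lemma}\label{lem:ham}
We have $\HH_m=0$ for large $m$. For every $\epsilon$ there are linear maps $P_{d+m}\to\XX_m\times\HH_m$, $G\mapsto(X,h)$, for $m\geq1$, such that
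$$G=\eta_m(X)+R(h),\qquad m\|X\|+\|h\|\leq C\|G\| .$$
\end{lemma}
\begin{proof}
By the Nullstellensatz there are an integer $e$ and quasi-homogeneous fields $Y_1,Y_2$ with $\omega_d(Y_1)=f^e$ and $\omega_d(Y_2)=w^e$. For large $m$, each basis element of $P_{d+m}$ can be written $f^eg$ or $w^eg$, with $g$ a basis element. Send it to $gY_1$ or $gY_2$ accordingly. This defines a linear map $\sigma_m:P_{d+m}\to\XX_m$ with $\omega_d(\sigma_mG)=G$, and $\|\sigma_m\|\leq C$ by \eqref{eq:norm}. Therefore
$$\eta_m(\sigma_mG)=m\,(G+B_mG),\qquad B_mG=\tfrac1m\,\dd q(\sigma_mG),\qquad\|B_m\|\leq C/m .$$
As soon as $\|B_m\|\leq1/2$, we take $X=\frac1m\sigma_m(1+B_m)^{-1}G$ and $h=0$. In particular $\JJ_m=P_{d+m}$. For the finitely many other $m$, any linear choice will do, and one exists because $P_{d+m}=\JJ_m\oplus\HH_m$ and $R(h)=(d+m)h$.
\end{proof}

The determinants in \cite{Tru} come from the choice of a monomial complement. The following complement requires no such condition.

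\begin{lemma}\label{lem:basis}
Let $q$ be reduced, written as in \eqref{eq:q}, and let $E=x^{\varepsilon_0}y^{\varepsilon_\infty}$. Put $e(m)=\dim P_{m+k+\ell-\deg E}$, and let $M_m$ be the monomial of degree $m+k\ell$ with $\deg_yM_m<k$. Then the polynomials
$$M_m\,q/f_i,\qquad e(m)<i\leq n,$$
form a basis of a complement of $\JJ_m$ in $P_{d+m}$.
\end{lemma}
\begin{proof}
Mark a non-zero point on each branch of $\{q=0\}$, and let $p_i$ be the one on $\{f_i=0\}$. An element of $P_{d+m}$ vanishing at all marked points is a multiple $Tq$ of $q$. It lies in $\JJ_m$, since $\eta_m(TR)=(d+m)Tq$. At each marked point $\eta_m$ annihilates $R$, so by Lemma \ref{lem:eta} it is a non-zero multiple of $\omega_R$. Thus, up to fixed non-zero factors, $\eta_m(X)$ takes the same values at these points as $\omega_R(X)$, and $\omega_R(X)$ is an arbitrary element of $P_{m+k+\ell}$.

Suppose that $x\mid q$ and that $G\in P_{d+m}$ does not vanish on $\{x=0\}$. Then $\ell\mid d+m$. As $d\equiv k \pmod\ell$, the space $P_{m+k+\ell}$ contains a power of $y$. Using it, we cancel the value of $G$ on $\{x=0\}$ without changing its value at a marked point of $\{y=0\}$. The same holds for the other axis. Hence
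\begin{equation}\label{eq:axes}
P_{d+m}=\JJ_m+EP_{d+m-\deg E},\qquad E\mid\eta_m(X)\iff E\mid\omega_R(X).
\end{equation}
The multiples of $E$ in $P_{m+k+\ell}$ are the products of a fixed monomial with the binary forms of degree $e(m)-1$ in $(x^\ell,y^k)$. Their values at the $p_i$ with $i\leq\min(e(m),n)$ can be prescribed freely. If $e(m)\leq n$, these values determine them. Finally, $M_mq/f_i$ vanishes at all marked points except $p_i$. The lemma follows.
\end{proof}

\section{Normalization of the radial part}

Let $\cS_m$ be the span of the elements $f^rz_j$ of $P_{D+m}$ with $j\in\cA$.

\begin{lemma}\label{lem:rad}
We have $D\in\Gamma$. For $m\geq1$, each $s'\in P_{D+m}$ has a unique decomposition $s'=V(T)+s$ with $T\in P_m$ and $s\in\cS_m$. If $\nu\notin[0,1]$ and $\epsilon$ is small enough, then
$$m\|T\|+\|s\|\leq C\|s'\| .$$
\end{lemma}
\begin{proof}
At the point $p$ we have $\dd f=\gamma\,\omega_R$ with $\gamma\neq0$. Put $c=-\gamma Q(p)\neq0$. By \eqref{eq:res} and \eqref{eq:wedge}, $V(f)=Kf$, where $K\in P_D$ is given by $K\Omega=\dd f\wedge\omega'$. The same formulas give
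$$K(p)=-c(1-\nu),\qquad V(z_j)(p)=c\mu j .$$
Since $\nu\neq1$, we have $K(p)\neq0$, and so $D\in\Gamma$.

Let $f^rz_j\in P_m$. Then $V(f^rz_j)=f^r\big(rKz_j+V(z_j)\big)$. As $j=m-r\deg f$, we have $\mu j-r(1-\nu)=m\mu-r$. Consequently
\begin{equation}\label{eq:tri}
V(f^rz_j)=c\,(m\mu-r)\,f^rz_{j+D}+f^{r+1}g_{rj},\qquad\|g_{rj}\|\leq C_0m .
\end{equation}
Here $C_0$ is independent of $\epsilon$: the bound holds for $\epsilon=1$ by \eqref{eq:norm}, and the norm is non-decreasing in $\epsilon$.

The basis elements of $P_{D+m}$ outside $\cS_m$ are exactly the $f^rz_{j+D}$ with $f^rz_j\in P_m$. Let $\pi$ be the projection onto their span along $\cS_m$. It does not increase norms. By \eqref{eq:tri}, the matrix of $\pi\circ V$ is square and triangular, with diagonal entries
$$c\,(m\mu-r)=\frac{cm}{\deg f}\Big(\nu-\frac{r\deg f}{m}\Big),\qquad\frac{r\deg f}{m}\in\Q\cap[0,1].$$
None of them is zero, which gives the decomposition.

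If $\nu\notin[0,1]$, these entries have modulus at least $\kappa m$, where $\kappa=|c|\operatorname{dist}(\nu,[0,1])/\deg f$. The off-diagonal part has operator norm at most $C_0\epsilon m$. For $C_0\epsilon\leq\kappa/2$ we obtain
$$\|s'\|\geq\|\pi V(T)\|\geq\tfrac12\kappa m\|T\| .$$
Finally $\|s\|\leq\|s'\|+Cm\|T\|$.
\end{proof}

\begin{lemma}\label{lem:lin}
Let $m\geq1$.
\begin{itemize}
\item[(i)] Each quasi-homogeneous $1$-form $\theta$ of degree $d+m$ can be written
$$\theta=L(X,\delta)+\dd h+s\,\omega_R,$$
where $(X,\delta,h,s)\in\XX_m\times P_m\times\HH_m\times\cS_m$ depends linearly on $\theta$. If $\nu\notin[0,1]$ and $\epsilon$ is small, then $m\|X\|+\|\delta\|+\|h\|+\|s\|\leq C\|\theta\|$.
\item[(ii)] If such a quadruple satisfies $L(X,\delta)=\dd h+s\,\omega_R$, then $h=s=0$ and $X=ZV$ for some $Z\in P_{m-D}$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) Lemma \ref{lem:ham} gives $\theta(R)=\eta_m(X')+R(h)$. By \eqref{eq:L1}, the form $\theta-L(X',0)-\dd h$ annihilates $R$, so it equals $s'\omega_R$ with $s'\in P_{D+m}$. By \eqref{eq:norm}, and because $\HH$ has finite dimension,
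$$\|s'\|=\|ws'\|\leq\|s'\omega_R\|\leq\|\theta\|+Cm\|X'\|+C\|h\|\leq C\|\theta\| .$$
Write $s'=V(T)+s$ as in Lemma \ref{lem:rad}. By \eqref{eq:L2}, we can take $X=X'+TR$ and $\delta=-(d+m)T$.

(ii) Put $X'=X+\frac{\delta}{d+m}R$. Contraction with $R$ gives $\eta_m(X')=(d+m)h$. Both sides vanish, since $\JJ_m\cap\HH_m=0$. The coefficients of $\eta_m$ are coprime by Lemma \ref{lem:eta}. So $X'$ is a polynomial multiple of the field $W$ defined by $i_W\Omega=\eta_m$. Cartan's formula for $\Lie_R\omega_d=d\cdot\omega_d$ shows that $W=(d+m)V-(\dive V)R$. Hence $X=ZV+TR$ with $Z\in P_{m-D}$ and $T\in P_m$.

By \eqref{eq:L2} and \eqref{eq:L3}, $s\,\omega_R=V(T)\omega_R+\delta'\omega_d$ for some polynomial $\delta'$. Contraction with $R$ gives $\delta'=0$. Thus $V(T)=s$, and $T=s=0$ by Lemma \ref{lem:rad}.
\end{proof}

\section{Analytic normal forms}

Let $\rho_t(x,y)=(t^kx,t^\ell y)$. For $\omega\in\QQ(\omega_d)$ put
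$$\omega^t=t^{-d}\rho_t^*\omega=\sum_{m\geq0}t^m\omega_{d+m}.$$
For $t\ne0$, this operation preserves the set of normal forms, and conjugation by $\rho_t$ preserves strict equivalences. So it is enough to normalize $\omega^t$ for one $t\neq0$. Let $\BB$ be the Banach space of $1$-forms of order $>d$ and finite norm.

\begin{lemma}\label{lem:comp}
Fix $\epsilon$ and $\omega\in\QQ(\omega_d)$. Let $X$ and $\delta$ range over the Banach spaces of vector fields and of series of positive order with $\|X\|'<\infty$ and $\|\delta\|<\infty$. Then
$$\Phi(t,X,\delta)=(1+\delta)\,(\mathrm{id}+X)^*\omega^t-\omega_d$$
is a holomorphic map from a neighborhood of the origin to $\BB$. It vanishes at the origin, where its partial differential in $(X,\delta)$ is $L$.
\end{lemma}
\begin{proof}
By \eqref{eq:norm}, the norms of $\alpha,\beta,\dd\alpha,\dd\beta$ are at most $C\|X\|'$. For $\|X\|'\leq1$ we thus have $\|(x+\alpha)^i(y+\beta)^j\|\leq C^{i+j}$. For $|t|\leq1$, the coefficients of $x^iy^j\dd x$ and $x^iy^j\dd y$ in $\omega^t$ are bounded by $C^{i+j+1}|t|^{\max(0,i+j-d)}$. So, for small $t$, the map $\Phi$ is a normally convergent sum of continuous polynomial maps. The other assertions follow from \eqref{eq:level} and $\omega^0=\omega_d$.
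\end{proof}

\begin{proof}[Proof of Theorem \ref{thA}]
(i) Existence follows by induction on the degree from \eqref{eq:level} and Lemma \ref{lem:lin}(i).

For uniqueness, let two normal forms satisfy $u\,\phi^*\omega^{(1)}=\omega^{(2)}$, where $(\phi,u)$ has level $m\geq1$ and leading term $(X,\delta)$. By \eqref{eq:level} and Lemma \ref{lem:lin}(ii), the two forms agree up to degree $d+m$ inclusive, and $X=ZV$. Define the formal field $V_1$ by $i_{V_1}\Omega=\omega^{(1)}$, and let $\psi=\exp(-ZV_1)$. As in \eqref{eq:L3}, $\Lie_{ZV_1}\omega^{(1)}=Z(\dive V_1)\omega^{(1)}$. Hence $v\,\psi^*\omega^{(1)}=\omega^{(1)}$ for a unit $v$ such that $(\psi,v)$ has level $m$.

Composing $(\psi,v)$ with $(\phi,u)$, we obtain an equivalence from $\omega^{(1)}$ to $\omega^{(2)}$ of level $m$ and leading term $(0,\delta')$. By \eqref{eq:level}, $\delta'\omega_d=0$. So this equivalence has level $m+1$. By induction, $\omega^{(1)}=\omega^{(2)}$.

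(ii) Choose $\epsilon$ small and sum Lemma \ref{lem:lin}(i) over $m$. We get linear maps $\theta\mapsto X_\theta,\delta_\theta,h_\theta,s_\theta$ on $\BB$ with
$$\|X_\theta\|'+\|\delta_\theta\|+\|h_\theta\|+\|s_\theta\|\leq C\|\theta\| .$$
By Lemma \ref{lem:comp}, the map
$$(t,\theta)\mapsto\Phi(t,X_\theta,\delta_\theta)+\dd h_\theta+s_\theta\,\omega_R\in\BB$$
is holomorphic near the origin of $\C\times\BB$. It vanishes there, and its partial differential in $\theta$ is the identity. By the implicit function theorem, it has a zero $(t,\theta)$ with $t\neq0$. Then
$$(1+\delta_\theta)(\mathrm{id}+X_\theta)^*\omega^t=\omega_{-h_\theta,-s_\theta}.$$
All the series involved have finite norm, so they converge. By (i), this is the formal normal form of $\omega^t$.
\end{proof}

\section{The criterion of convergence along an axis branch}

In this section $f=x$. Let $N=\deg_yq$, so that $d=k+\ell N$ and $D=\ell(N-1)$. The conditions on $s$ in \eqref{eq:nf} become $\deg_ys\leq N-2$ and $\ord s>D$. After multiplying by a constant, we may assume that $xy^N$ has coefficient $1$ in $q$. With $\mu'=(1-\nu)/\ell$, formula \eqref{eq:res} gives
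\begin{equation}\label{eq:ab}
\omega_d=a\,\dd x+xb\,\dd y,\qquad a(0,y)=\mu y^N,\qquad b(0,y)=\mu'y^{N-1}.
\end{equation}
The other monomials of $a$ and of $b$ have smaller degree in $y$. Note that $\lambda=\mu'/\mu$.

We use the ramified chart $(x,y)=(\xi\tau^k,\tau^\ell)$, in which $R=\tau\partial_\tau$. Its deck transformations are $(\xi,\tau)\mapsto(\zeta^{-k}\xi,\zeta\tau)$ with $\zeta^\ell=1$. A form $\omega\in\QQ(\omega_d)$ pulls back to $\tau^{d-1}\tilde\omega$, where
$$\tilde\omega=\tau(\mu+\cdots)\,\dd\xi+(\xi+c'\tau+\cdots)\,\dd\tau,\qquad c'\in\C .$$
We have $\mu\neq0$ and $1+m\mu\neq0$ for all $m\geq1$. By the Briot--Bouquet theorem, $\tilde\omega$ has a unique invariant graph $\xi=\xi(\tau)$ through the origin, and this graph is analytic. Being unique, it is preserved by the deck transformations. Its image is the separatrix $S=\{x=\chi(y)\}$ of the introduction. Strict maps preserve the set of graphs with $\ord\chi>k$, so strict equivalences preserve $S$. Using the strict map $(x+\chi(y),y)$, we may assume that $S=\{x=0\}$. By \eqref{eq:H}, this is already true for normal forms.

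The next two lemmas are stated under the hypotheses of Theorem \ref{thB}. In particular $\mu,\mu'>0$ and $\lambda\notin\Q$.

\begin{lemma}\label{lem:nec}
For a convergent normal form, the holonomy of $\{x=0\}$ is analytically linearizable.
\end{lemma}
\begin{proof}
The form $\omega_{h,s}$ is polynomial in $y$, so it is defined for small $x$ and all $y\in\C$. By \eqref{eq:H}, the coefficients of $\dd x$ and $\dd y$ in $\dd h+s\,\omega_R$ have degrees in $y$ at most $N-1$ and $N-2$. Both vanish on $\{x=0\}$, the first one because its order exceeds $\ell N$. Hence $\{0\}\times\C^*$ is a leaf. In the coordinate $v=1/y$ we have
$$v^{N+1}\omega_{h,s}=v\big(\mu+O(v)\big)\dd x-x\big(\mu'+O(v)\big)\dd v .$$
The ratio of the eigenvalues at $x=v=0$ is positive and irrational, so this singular point is linearizable by Poincar\'e's theorem. The holonomy of the leaf around $y=0$ is conjugate to the inverse of its holonomy around $v=0$.
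\end{proof}

For the converse, the estimate of Lemma \ref{lem:rad} is not available. We replace the condition on $s$ by a condition on a multivalued first integral, in which no small divisor appears.

\begin{lemma}\label{lem:suf}
If the holonomy of $S$ is analytically linearizable, then $\omega$ is strictly analytically orbitally equivalent to a normal form.
\end{lemma}
\begin{proof}
\emph{Step 1: a closed form.} The holonomy of $\{\xi=0\}$ for $\tilde\omega$ is conjugate to the $\ell$-th iterate of that of $S$, so it is linearizable. By Mattei and Moussu \cite{MM}, a singular point with a negative real ratio of eigenvalues is analytically linearizable if the holonomy of one of its separatrices is. The linearizing coordinates are the products of $\xi$ and $\tau$ with units. So the foliation $\tilde\omega=0$ is defined by
$$\Theta=\mu\frac{\dd\xi}{\xi}+\frac{\dd\tau}{\tau}+\dd F=\mu\frac{\dd x}{x}+\mu'\frac{\dd y}{y}+\dd F,\qquad F\in\C\{\xi,\tau\},\quad F(0)=0 .$$
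By averaging, we make $F$ invariant under the deck transformations. The invariant monomials are the $\xi^i\tau^m=x^iy^j$ with $i\geq0$, $j\in\Z$ and $m=ki+\ell j\geq0$. Thus $F=\sum F_{ij}x^iy^j$ with $|F_{ij}|\leq A^{i+m}$ for some $A\geq1$.

Fix $\epsilon<2^{-k-1}A^{-1}$. Let $\Lambda$ be the Banach algebra of series $g=\sum g_{ij}x^iy^j$ in these monomials, with the norm $\sum(1+m)|g_{ij}|\epsilon^i$. Let $[g]_+$ be the sum of the terms with $j\geq0$. On power series in $x,y$ without constant term, the norm of $\Lambda$ is equivalent to $\|\cdot\|'$.

\emph{Step 2: two equations.} Let $X=\alpha\partial_x+\beta\partial_y$ and $\delta$ be as in Lemma \ref{lem:comp}, with the further condition $x\mid\alpha$. Then $\alpha/x$ and $\beta/y$ are elements of $\Lambda$ of positive order, with norms at most $C\|X\|'$. The map $\phi=\mathrm{id}+X$ lifts to the chart $(\xi,\tau)$. The foliation of $\phi^*\omega^t$ is defined there by $\mu\,\dd x/x+\mu'\dd y/y+\dd F_{t,X}$, where
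\begin{multline*}
F_{t,X}=\mu\log(1+\alpha/x)+\mu'\log(1+\beta/y)\\
+\sum F_{ij}\,t^m x^iy^j(1+\alpha/x)^i(1+\beta/y)^j .
\end{multline*}
Suppose that $\alpha/x$ and $\beta/y$ have norms at most $1/2$. Since $|j|\leq m+ki$, the general term of the sum has norm at most $(1+m)(2A|t|)^m(2^{k+1}A\epsilon)^i$. So $(t,X)\mapsto F_{t,X}\in\Lambda$ is holomorphic near the origin. For $h\in\HH$ put
$$\Psi(t,X,\delta,h)=\Big([F_{t,X}]_+\,,\ \Phi(t,X,\delta)(R)-R(h)\Big).$$
This is a holomorphic map into the Banach space of pairs $(G_1,G_2)$ of power series such that
$$G_1(0)=0,\quad\|G_1\|'<\infty,\qquad x\mid G_2,\quad\ord G_2>d,\quad\|G_2\|<\infty .$$
The divisibility by $x$ holds because $\{x=0\}$ is invariant for $\phi^*\omega^t$. All the monomials of $F_{0,0}=F|_{\tau=0}$ have $j<0$, so $\Psi(0)=0$.

\emph{Step 3: solving the equations.} Let $\Theta_0=\mu\,\dd x/x+\mu'\dd y/y+\dd F_{0,0}$, so that $\Theta_0(R)=1$. The partial differential of $\Psi$ in $(X,\delta,h)$ at the origin is the bounded map
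$$(X,\delta,h)\mapsto\big([\Theta_0(X)]_+\,,\ L(X,\delta)(R)-R(h)\big).$$
Given $(G_1,G_2)$, Lemma \ref{lem:ham} and \eqref{eq:L1} provide $X'$ and $h'$, linear in $G_2$, with
$$G_2=L(X',0)(R)+R(h'),\qquad\|X'\|'+\|h'\|\leq C\|G_2\| .$$
On $\{x=0\}$, the series $G_2$ and $h'$ vanish and $\eta_m=(1+m\mu)y^N\dd x$. So $X'$ is tangent to this axis. Put $T=\sum T_m=G_1-[\Theta_0(X')]_+$. Then $\|T\|'\leq C(\|G_1\|'+\|G_2\|)$. By \eqref{eq:L2}, the differential sends
$$\Big(X'+TR,\ -\sum(d+m)T_m,\ -h'\Big)$$
to $(G_1,G_2)$. It therefore has a bounded right inverse. By the implicit function theorem, $\Psi$ has a zero $(t,X,\delta,h)$ with $t\neq0$.

\emph{Step 4: the solution is a normal form.} Put $\hat\omega=(1+\delta)\phi^*\omega^t$ and $\hat F=F_{t,X}$. The second equation reads $\hat\omega(R)=q+R(h)$. Hence $\hat\omega=\omega_d+\dd h+s\,\omega_R$, with $s$ convergent and of order $>D$. Comparing values on $R$, we also have
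$$\hat\omega=\frac{q+R(h)}{1+R(\hat F)}\Big(\mu\frac{\dd x}{x}+\mu'\frac{\dd y}{y}+\dd\hat F\Big).$$
By the first equation, $\hat F$ contains only negative powers of $y$. The same is then true of $y\partial_y\hat F$ and of $(1+R(\hat F))^{-1}-1$. By \eqref{eq:H}, $q+R(h)-xy^N$ has degree less than $N$ in $y$. So the coefficient of $\dd y$ in $\hat\omega$ is $\mu'xy^{N-1}$ plus terms whose exponent in $y$ is at most $N-2$. This coefficient equals $xb+\partial_yh-kxs$. By \eqref{eq:ab} and \eqref{eq:H}, we conclude that $\deg_ys\leq N-2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thB}]
(i) This follows from Lemmas \ref{lem:nec} and \ref{lem:suf} and the uniqueness in Theorem \ref{thA}.

(ii) The holonomy of $S$ has multiplier $e^{-2\pi i\lambda}$. If $\lambda$ is a Brjuno number, every germ with this multiplier is linearizable \cite{Brj}. Otherwise some germ with this multiplier is not linearizable \cite{Yoc}. As $\lambda>0$, this germ is conjugate to the holonomy of $\{x=0\}$ for a holomorphic form $y\,\dd x+\lambda x(1+g)\,\dd y$ with $g(0)=0$, by \cite{PMY}. With $a,b$ as in \eqref{eq:ab} and $\sigma\in\C$, put
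$$\theta_\sigma=a(\sigma x,y)\,\dd x+x\big(b(\sigma x,y)+\mu'y^{N-1}g(x,y)\big)\dd y .$$
For $\sigma=0$ this is $\mu y^{N-1}$ times the previous form. For $\sigma\neq0$, replacing $x$ by $x/\sigma$ turns $\sigma\theta_\sigma$ into
$$\omega_d+\mu'xy^{N-1}g(x/\sigma,y)\,\dd y\in\QQ(\omega_d).$$

Along a fixed small circle in $\{x=0\}$, the equation $\theta_\sigma=0$ reads
$$\frac{\dd x}{\dd y}=-\lambda\frac xy+\sum_{i\geq2}A_i(\sigma,y)\,x^i,$$
where $A_i$ is a polynomial in $\sigma$ of degree less than $i$. By induction on $i$, the same is true of the coefficient of $x^i$ in the holonomy. It is then also true of the coefficients $b_i(\sigma)$ of the formal series $x+\sum_{i\geq2}b_i(\sigma)x^i$ that linearizes the holonomy.

Suppose that this series converges for all $\sigma\neq0$. By Baire's theorem, there are a disc and a constant $C$ such that $|b_i|\leq C^i$ on this disc for all $i$. Since $\deg b_i<i$, Cauchy's inequalities give $|b_i(0)|\leq C_1^i$ for some $C_1$. This contradicts the choice of $g$.

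(iii) If $s$ converges, then $\omega$ and $\omega_{h,s}$ are strictly formally equivalent elements of $\QQ(\omega_d)$. Apply Theorem \ref{thA} to both, with the other factor in the role of $f$. They have the same analytic normal form, so they are strictly analytically equivalent. By (i), the holonomy of $S$ is linearizable.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corC}]
(i) By Lemma \ref{lem:top}, $\omega_d$ is admissible and no residue is zero. Choose $f$ whose residue is not a positive rational number, respectively not a positive real number, and apply Theorem \ref{thA}.

(ii) In \cite{Tru} one has $\varepsilon_0=\varepsilon_\infty=1$, $N=kn+1$ and $\nu_x\notin\Q$. Take $f=x$, and let $\HH_m$ be spanned by the monomials $xy\cdot x^iy^j$ of degree $d+m$ with $i<\ell n$ and $j<kn$. Under the generic condition, the proof of \cite[Lemma 14]{Tru} shows that
$$xyP_{k\ell n+m}=\HH_m\oplus\{\eta_m(X):X\in\XX_m\text{ tangent to both axes}\}.$$
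By \eqref{eq:axes}, $\HH_m$ is then a complement of $\JJ_m$, and it satisfies \eqref{eq:H}. With these choices the forms \eqref{eq:nf} are exactly the normal forms of \cite{Tru}. Theorems \ref{thA} and \ref{thB} give the result.
\end{proof}

\begin{remark}
In \cite{Tru} the word ``strict'' means $D\phi(0)=\mathrm{Id}$ and $u(0)=1$. The formal equivalences constructed there are strict in our sense. Conversely, our equivalences in Corollary \ref{corC}(ii) preserve both axes, by the uniqueness of $S$ applied to each of them. They are therefore tangent to the identity.
\end{remark}

\begin{example}
Let $k=3$, $\ell=2$, $f=f_1=y^3-x^2$ and $f_2=y^3-cx^2$ with $c\neq0,1$. Consider
$$\omega_d=\tfrac16\big(\nu f_2\,\dd f_1+(1-\nu)f_1\,\dd f_2\big),\qquad\nu\notin\Q\cup[0,1].$$
There is no axis branch. We have $D=7$ and $\cA=\{0,2,3,4,5,6,8\}$. Moreover $e(2)=1$, and $e(m)\geq2$ for all other $m\geq1$. So each $\omega\in\QQ(\omega_d)$ is strictly analytically orbitally equivalent to a unique form $\omega_d+h_0\,\dd(x^2yf)+s\,\omega_R$, where $h_0\in\C$ and
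$$s=f^2s_0+f\,(ys_2+xs_3+y^2s_4+xys_5+x^2s_6)+x^2y\,s_8,\qquad s_j\in\C\{f\}.$$
\end{example}

\begin{remark}
Two classes of topologically quasi-homogeneous foliations are not settled here. If all residues are positive rational numbers, then $\omega_d$ has a polynomial first integral and Lemma \ref{lem:rad} fails. If all residues are positive and the irrational ones are carried only by singular branches, we obtain a unique formal normal form but do not decide whether it converges.
\end{remark}

\end{document}
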